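\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
\large\textbf{Separation of variables\\ in Yehia's generalizations of the Goryachev case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The integrable case of Goryachev belongs to two larger families found by Yehia, and we reduce both to explicit quadratures. The first describes a rigid body whose potential combines the terms of Kowalevski, Chaplygin, Goryachev and Yehia. For it we construct canonical separation variables on a plane quartic and express all phase variables through them. The second is the 21-parameter master system. It is integrated by Abelian integrals at four points of a curve of genus nine. We prove that, for very general parameters, the master system has no algebraic separation of the usual kind with two variables.
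\end{abstract}

\section{Introduction}

Let $(s_1,s_2,s_3)$ be the angular momentum of a rigid body and $(r_1,r_2,r_3)$ the unit vector of the field. The brackets are
$$\{s_i,s_j\}=-\varepsilon_{ijk}s_k,\qquad \{s_i,r_j\}=-\varepsilon_{ijk}r_k,\qquad \{r_i,r_j\}=0 .$$
On the leaf $\sum r_i^2=1$, $\sum s_ir_i=0$ we consider the equations $\dot g=\{g,H\}$ with
\begin{equation}\label{H}
H=s_1^2+s_2^2+2s_3^2+ar_1+c(r_1^2-r_2^2)+\frac{b}{r_3^2}+\delta\,\frac{2-r_3^2}{r_2^2}.
\end{equation}
Yehia \cite{Y12} discovered that this system is integrable. Put $z=r_3^2$ and $w=s_1^2+s_2^2+b/z+\delta z/r_2^2$. We take the second integral in the form
\begin{equation}\label{K}
K=(w+cz)^2-4czs_2^2+4as_2(r_1s_2-r_2s_1)-2ar_1\Bigl(w+cz-\frac{2b}{z}\Bigr)-a^2z ;
\end{equation}
its conservation will also follow from Theorem~1.

For $a=\delta=0$ the function $H/2$ is the Goryachev Hamiltonian. Tsiganov \cite{T1} found separation variables for it. Ryabov \cite{R}, who used the integral $K-2bc$, gave an explicit real solution on a curve of genus two. For $\delta=0$ there is a $2\times2$ Lax matrix, which yields complex separation variables even in the presence of a gyrostat \cite{KT,T02}; the recent paper \cite{RN} studies the discriminant of its spectral curve. Deformations of the Kowalevski case and of the Chaplygin case, each taken separately, were separated on curves of genus three in \cite{T2,TK,T3}. We know of no separation for $ac\delta\ne0$.

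The Goryachev case is also a member of Yehia's \emph{master system} \cite{Y06,YH}. This family has 21 parameters and contains almost all natural systems with a quartic integral known before it. As far as we know, it has been integrated explicitly only at special values of the parameters.

In Section~2 we separate the variables for (\ref{H}) with arbitrary $a,b,\delta$ and $c\neq0$. The variables are complex in general, and we give conditions under which they are real. Gyroscopic terms are not considered. In Section~3 we integrate the master system by means of four points on one algebraic curve. In Section~4 we show that two variables cannot do this. All formulas are understood on the dense open set where their denominators do not vanish.

\section{The separation of variables}

Let $c\ne0$ and fix constants $\gamma,\beta,\mu$ by
$$\gamma^2=c,\qquad \beta^2=-b,\qquad a=2\gamma\mu .$$
The momenta conjugate to $r_1,r_2$ are $p_1=-s_2/r_3$ and $p_2=s_1/r_3$, and $s_3=r_2p_1-r_1p_2$. From now on $r=(r_1,r_2)$, so that $z=1-|r|^2$. For a momentum vector we write $\|p\|^2=p_1^2+p_2^2+\delta/r_2^2$. Then
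$$H=z\|p\|^2+2\bigl(|r|^2\|p\|^2-(r\cdot p)^2\bigr)+ar_1+c(r_1^2-r_2^2)+\frac bz .$$

Make the canonical shift $\pi=p-\gamma e_1+\mu r/z$, where $e_1=(1,0)$. It is related to the maps used for the Kowalevski top in \cite{KST}. Introduce
\begin{gather*}
m=\tfrac12z\|\pi\|,\qquad \ell=\tfrac12(1+|r|^2)\pi_1-r_1\,(r\cdot\pi),\\
\Lambda=|r|^2\|\pi\|^2-(r\cdot\pi)^2,\qquad T=\Lambda+2\gamma\ell .
\end{gather*}
Substitution gives $H=2T+c+G$, where
\begin{equation}\label{G}
G=\frac{4m^2+\mu^2+b}{z}-2\mu\,r\cdot\pi-\mu^2=z\|p-\gamma e_1\|^2+\frac bz .
\end{equation}

For $\delta=0$ the function $m^2$ generates the geodesic flow of the Poincar\'e disc. This suggests the hyperboloid coordinates and their velocities $Y_j=\frac12\{X_j,m^2\}$:
$$X_0=\frac2z-1,\qquad X_1=\frac{2r_1}{z},\qquad Y_0=r\cdot\pi,\qquad Y_1=\frac z2\pi_1+r_1\,(r\cdot\pi).$$
We set
$$\xi_j=mX_j+Y_j,\qquad \eta_j=mX_j-Y_j\quad(j=0,1),\qquad J_\pm=m\pm\ell .$$
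For each of the letters $X,Y,\xi,\eta$ we write $X_\pm=X_0\pm X_1$, and so on.

Define $\theta,\psi$ by $X_\pm=e^{\pm\theta}\cosh\psi$ and $2r_2/z=\sinh\psi$. The momentum conjugate to $\theta$ is $X_0Y_1-X_1Y_0=\ell$, and
$$m^2=p_\psi^2+\frac{\ell^2}{\cosh^2\psi}+\frac{\delta}{\sinh^2\psi},\qquad
Y_\pm=e^{\pm\theta}\Bigl(p_\psi\sinh\psi\pm\frac{\ell}{\cosh\psi}\Bigr).$$
These formulas, together with the definition of $\Lambda$, give
\begin{equation}\label{prod}
\xi_\pm\eta_\mp=J_\pm^2+\delta,\qquad \xi_0\eta_0=m^2+\Lambda .
\end{equation}
They also give the brackets
\begin{gather*}
\{X_\pm,m\}=Y_\pm/m,\qquad \{Y_\pm,m\}=mX_\pm,\\
\{X_\pm,Y_\mp\}=X_+X_--2,\qquad \{Y_+,Y_-\}=-2\ell .
\end{gather*}
Therefore $\{\xi_\pm,m\}=\xi_\pm$, $\{\xi_\pm,\ell\}=\pm\xi_\pm$, $\{m,\ell\}=0$ and
$$\{\xi_+,\xi_-\}=2\ell-2m+2m-2\ell=0 .$$
Thus $\log\xi_\pm$ and $J_\pm/2$ are canonical coordinates. Writing $\equiv$ for equality modulo closed forms, we have
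\begin{equation}\label{form}
p\cdot dr\equiv\tfrac12\bigl(J_+\,d\log\xi_++J_-\,d\log\xi_-\bigr).
\end{equation}

Next we follow Sklyanin's recipe \cite{S} and take the zeros of a polynomial as coordinates. The essential point is the choice of the factor
$$\rho=\frac{2m-\mu+\beta}{2m+\mu+\beta}.$$
Put
\begin{gather*}
\xi(q)=\rho\,(\xi_0q+\xi_1),\qquad \eta(q)=\frac{\eta_0q-\eta_1}{\rho},\qquad n(q)=mq+\ell+\gamma(1-q^2),\\
U(q)=\xi(q)+\eta(q)+2n(q)=-2\gamma(q-q_1)(q-q_2),\qquad y(q)=\tfrac12\bigl(\xi(q)-\eta(q)\bigr).
\end{gather*}
The new variables are the roots $q_1,q_2$ and the values $y_i=y(q_i)$. We also write
\begin{gather*}
f_i=\frac{2(y_i^2+\delta)}{1-q_i^2}+c(2q_i^2-1),\qquad y_\pm=\pm y(\pm1),\\
U_\pm=\pm U(\pm1)=\mp2\gamma(1\mp q_1)(1\mp q_2).
\end{gather*}
Since $y(q)$ is linear, $y_\pm$ are rational functions of $q_i,y_i$.

\begin{theorem}
The coordinates $q_i$ and the momenta $y_i/(1-q_i^2)$, $i=1,2$, are canonical. They satisfy the separation relations
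\begin{equation}\label{sep}
(f_i-H)^2-(a^2-4bc)\,q_i^2-4a\beta\,y_i=K,\qquad i=1,2 .
\end{equation}
The phase variables are recovered as follows. First,
\begin{equation}\label{inv1}
\begin{gathered}
m=\frac{f_1-f_2}{4\gamma(q_1-q_2)},\qquad \ell=\frac{U_+}{4}-\frac{y_+^2+\delta}{U_+}-m,\\
\xi_\pm=\frac{(y_\pm+U_\pm/2)^2+\delta}{\rho\,U_\pm},\qquad
\eta_\mp=\rho\,\frac{(y_\pm-U_\pm/2)^2+\delta}{U_\pm}.
\end{gathered}
\end{equation}
Then, with $X_j=(\xi_j+\eta_j)/(2m)$ and $Y_j=(\xi_j-\eta_j)/2$,
\begin{equation}\label{inv2}
\begin{gathered}
r_1=\frac{X_1}{1+X_0},\qquad r_3^2=\frac{2}{1+X_0},\qquad r_2^2=1-r_1^2-r_3^2,\\
p_1=Y_1+\ell+\gamma-\frac{\mu X_1}{2},\qquad r_1p_1+r_2p_2=Y_0+\gamma r_1-\frac{\mu(X_0-1)}{2},\\
s_1=r_3p_2,\qquad s_2=-r_3p_1,\qquad s_3=r_2p_1-r_1p_2 .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Canonical property.} Put $\tilde\xi_\pm=\rho\,\xi_\pm$ and $\tilde\eta_\pm=\eta_\pm/\rho$. Then
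$$U_\pm=\tilde\xi_\pm+\tilde\eta_\mp+2J_\pm,\qquad y_\pm=\tfrac12(\tilde\xi_\pm-\tilde\eta_\mp).$$
Let $e_\pm=\tilde\xi_\pm+J_\pm=y_\pm+U_\pm/2$. By (\ref{prod}),
\begin{equation}\label{eU}
\tilde\xi_\pm U_\pm=e_\pm^2+\delta,\qquad \tilde\eta_\mp U_\pm=(y_\pm-U_\pm/2)^2+\delta .
\end{equation}
The form $m\,d\log\rho$ is closed, so $\xi_\pm$ may be replaced by $\tilde\xi_\pm$ in (\ref{form}). By (\ref{eU}),
$$J_\pm\,d\log\tilde\xi_\pm\equiv e_\pm\,d\log\tilde\xi_\pm\equiv-e_\pm\,d\log U_\pm .$$
Hence
$$p\cdot dr\equiv\frac12\sum_i\Bigl(\frac{e_+}{1-q_i}-\frac{e_-}{1+q_i}\Bigr)dq_i=\sum_i\frac{e(q_i)\,dq_i}{1-q_i^2},$$
where $e(q)$ is the linear polynomial with $e(\pm1)=\pm e_\pm$. This polynomial is $\xi(q)+n(q)-\gamma(1-q^2)$. At a root of $U$ we have $\xi+n=y$. So $p\cdot dr\equiv\sum_i y_i\,dq_i/(1-q_i^2)$.

\emph{Inversion.} By (\ref{prod}), the quadratic polynomial $(mq+\ell)^2+\delta-\xi(q)\eta(q)$ vanishes at $q=\pm1$ and has leading coefficient $-\Lambda$. It follows that
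$$n^2-\xi\eta=(1-q^2)\bigl(T+2\gamma mq+c(1-q^2)\bigr)-\delta .$$
At a root of $U$ the left side equals $y^2$. Thus
\begin{equation}\label{fi}
f_i=4\gamma m\,q_i+2T+c .
\end{equation}
Formulas (\ref{inv1}) follow from (\ref{fi}), (\ref{eU}) and $J_+=e_+-\tilde\xi_+$. Formulas (\ref{inv2}) follow from the definitions and $Y_1+\ell=\pi_1$.

\emph{Separation relations.} Put $N=4m^2-\mu^2-\beta^2$ and $C_\pm=(2m\pm\mu)^2-\beta^2$. The factor $\rho$ was chosen so that
$$(N-2\mu\beta)\,\rho=C_-,\qquad (N+2\mu\beta)/\rho=C_+ .$$
Since $a^2-4bc=4\gamma^2(\mu^2+\beta^2)$, the polynomial
\begin{equation}\label{poly}
(4\gamma mq-G)^2-(a^2-4bc)q^2-4a\beta\,y(q)+2\gamma N\,U(q)
\end{equation}
has no term in $q^2$. Its coefficient of $q$ is
$$2\gamma\,(C_-\xi_0+C_+\eta_0+2mN-4mG).$$
This vanishes by (\ref{G}), because $1/z=(1+X_0)/2$ and $r\cdot\pi=Y_0$. So (\ref{poly}) is equal to its constant term
$$K'=G^2+2\gamma(C_-\xi_1-C_+\eta_1)+4\gamma N(\ell+\gamma).$$
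Use $Y_1+\ell=\pi_1$ and $Y_1-\ell=2r_1(r\cdot\pi)-|r|^2\pi_1$, and then return from $\pi$ to $p$:
\begin{align*}
\frac{K'-G^2}{4\gamma}
&=4m^2\Bigl(p_1-\frac{\mu r_1}{z}\Bigr)+b\Bigl(p_1+\frac{\mu r_1}{z}\Bigr)+\mu^2\bigl(2r_1(r\cdot\pi)-|r|^2\pi_1-\gamma\bigr)\\
&=zGp_1+\mu z\bigl(2p_1(r\cdot p)-r_1\|p\|^2-cr_1\bigr)-\mu^2\gamma z+\frac{\mu br_1}{z}.
\end{align*}
Here $G=w+cz-2\gamma zp_1$, so $G^2+4\gamma zGp_1=(w+cz)^2-4czs_2^2$. Also $zp_1(r\cdot p)=s_2(r_1s_2-r_2s_1)$. Comparison with (\ref{K}) gives $K'=K$. Finally, put $q=q_i$ in (\ref{poly}) and use (\ref{fi}). This gives (\ref{sep}).
\end{proof}

It remains to write the equations of motion in the new variables.

\begin{theorem}
On the level $H=h$, $K=k$ we have
$$(f_1-f_2)\,\dot q_1=D_1,\qquad (f_2-f_1)\,\dot q_2=D_2,$$
where $D_i=4y_i(f_i-h)-2a\beta(1-q_i^2)$. Equivalently,
\begin{equation}\label{AJ}
\frac{dq_1}{D_1}+\frac{dq_2}{D_2}=0,\qquad \frac{f_1\,dq_1}{D_1}+\frac{f_2\,dq_2}{D_2}=dt .
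\end{equation}
\end{theorem}

\begin{proof}
Subtract the two relations (\ref{sep}) and differentiate with respect to the momentum $y_1/(1-q_1^2)$. The derivatives of $f_1$, $y_1$ and $H$ are $4y_1$, $1-q_1^2$ and $\dot q_1$. This gives $2D_1-2(f_1-f_2)\dot q_1=0$. The second equation is obtained in the same way.
\end{proof}

Elimination of $y_i$ shows that both points $(q_i,f_i)$ lie on the plane quartic
$$\Phi=\bigl[(f-h)^2-(a^2-4bc)q^2-k\bigr]^2+8a^2b\,\bigl[(1-q^2)(f+c-2cq^2)-2\delta\bigr]=0 .$$
Suppose $abc\,(a^2+4bc)\ne0$. Then this curve has four distinct points at infinity, $f/q=\pm a\pm2\beta\gamma$. Since $\delta$ enters $\Phi$ only through the constant term, the curve is smooth for all but finitely many $\delta$. It is then non-hyperelliptic of genus three.

On the curve $\Phi_f=4a\beta D$. So the differentials in (\ref{AJ}) are multiples of $dq/\Phi_f$ and $f\,dq/\Phi_f$, which span the holomorphic differentials odd under $q\mapsto-q$. The flow is therefore linear on the two-dimensional Prym variety of this involution.

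The variables are real if $c>0$, $\delta\ge0$, and either $b\le0$ or $a=0$. Indeed, $\rho$ is then real, and $|Y_\pm|\le mX_\pm$ by the Cauchy inequality, so $\xi_\pm\geq0$. Now (\ref{eU}) gives $U(1)U(-1)\le0$.

For $a=\delta=0$, $c=1$ and $b\neq0$, put $s=h-f$ and $k_0=k-2b$. Relation (\ref{sep}) gives
$$-64b^3(qy)^2=(s^2-k_0-2b)(s^2-k_0+2b)(s^2-2bs+2bh-k_0).$$
This is the curve of \cite{R}, where the energy constant is $h/2$.

\section{The master system}

The notation in this section is independent of that in Section~2. Let
$$A(u)=a_4u^4+a_3u^3+\dots+a_0,\qquad B(v)=a_4v^4+b_3v^3+\dots+b_0 .$$
For $\lambda=(\nu,\lambda_0,\dots,\lambda_4)$ put
$$V_\lambda=\frac{\nu(vA'+b_3u^3)+\lambda_2u^2+\lambda_1u+\lambda_0}{\sqrt A}
+\frac{\nu(uB'+a_3v^3)+\lambda_2v^2+\lambda_4v+\lambda_3}{\sqrt B}.$$
Up to the scale of time, the master system (\cite{Y06}; \cite[Table II, no.~14]{YH}) is given by
\begin{equation}\label{M}
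H=\frac{\sqrt A\,p_u^2+\sqrt B\,p_v^2+V_{\lambda'}}{V_{\lambda''}},
\end{equation}
with arbitrary vectors $\lambda'$ and $\lambda''$.

The Goryachev case, that is (\ref{H}) with $a=\delta=0$, is obtained for
$$u=\frac{z^2}{1-z},\qquad v=\frac{r_1^2-r_2^2}{1-z},\qquad A=16u^3(u+4),\qquad B=16(1-v^2)^2 .$$
The nonzero components of $\lambda',\lambda''$ are then $\nu'=-c/32$, $\lambda_1'=4b$, $\lambda_4'=2c$ and $\lambda_3''=-\lambda_2''=2$.

Fix the energy $h$, put $\lambda=\lambda'-h\lambda''$ and $d\tau=dt/V_{\lambda''}$. If $\nu=0$, the variables $u,v$ are already separated, so we assume $\nu\ne0$. With one more constant $k$, define the quartic polynomial
\begin{gather*}
F(\chi,\zeta)=\chi^4A(\zeta/\chi)+B(\zeta)-a_4\zeta^4+\chi\,Q(\chi,\zeta),\\
Q=\frac{\lambda_0\chi^2+\lambda_1\chi\zeta+\lambda_2\zeta^2+\lambda_3+\lambda_4\zeta}{\nu}+\frac{k\chi}{4\nu^2}.
\end{gather*}
We regard a position $(u,v)$ as the line $\zeta=u\chi+v$. On this line
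$$F=A(u)\chi^4+F_1\chi^3+F_2\chi^2+F_3\chi+B(v).$$
Expansion shows that $\nu F_1$ and $\nu F_3$ are exactly the two numerators of $V_\lambda$, and that
$$F_2=6a_4u^2v^2+3uv(a_3v+b_3u)+a_2v^2+b_2u^2+\frac{2\lambda_2uv+\lambda_1v+\lambda_4u}{\nu}+\frac{k}{4\nu^2}.$$
Consider the equations
\begin{equation}\label{lev}
\begin{gathered}
X:=\sqrt A\,p_u^2+\frac{\nu F_1}{\sqrt A}=-\sqrt B\,p_v^2-\frac{\nu F_3}{\sqrt B},\\
X^2-8\nu\sqrt A\sqrt B\,(p_up_v+\nu)=4\nu^2F_2 .
\end{gathered}
\end{equation}
The first is $H=h$. The second is $K=k$, where $K$ is Yehia's quartic integral \cite{Y06,Y12}.

Now introduce
$$\varphi(\sigma)=\sqrt A\Bigl(\sigma^4+\frac{p_u}{\sqrt\nu}\,\sigma^3\Bigr)+\frac{X}{2\nu}\,\sigma^2+\sqrt B\Bigl(\frac{p_v}{\sqrt\nu}\,\sigma-1\Bigr).$$
Comparing the coefficients of $\sigma^6$, $\sigma^2$ and $\sigma^4$, we see that (\ref{lev}) is equivalent to the single identity
\begin{equation}\label{fac}
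\varphi(\sigma)\,\varphi(-\sigma)=F(\sigma^2,u\sigma^2+v).
\end{equation}
Let $\sigma_1,\dots,\sigma_4$ be the roots of $\varphi$, and let $\zeta_i=u\sigma_i^2+v$. By (\ref{fac}), the points $P_i=(\sigma_i,\zeta_i)$ lie on the fixed curve
$$\Gamma:\quad F(\sigma^2,\zeta)=0 ,$$
and their images $(\sigma_i^2,\zeta_i)$ on the quartic $F=0$ are collinear. We assume that $F$ has no multiple factor and no factor independent of $\zeta$. This holds, for instance, if $a_4\ne0$ and $k$ is generic. For generic $(u,v)$ the $\sigma_i^2$ are then distinct and $F_\zeta(P_i)\neq0$.

\begin{theorem}
On the level $(\ref{lev})$ the phase variables are
\begin{equation}\label{ph}
u=\frac{\zeta_1-\zeta_2}{\sigma_1^2-\sigma_2^2},\qquad v=\zeta_1-u\sigma_1^2,\qquad
p_u=-\sqrt\nu\sum_{i=1}^4\sigma_i,\qquad p_v=\sqrt\nu\sum_{i=1}^4\frac1{\sigma_i}.
\end{equation}
The Hamilton--Jacobi equation of $(\ref{M})$ has the complete integral
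\begin{equation}\label{S}
S=\sqrt\nu\,\sum_{i=1}^4\Bigl(\int^{P_i}\frac{\zeta\,d\sigma}{\sigma^2}-u\sigma_i+\frac{v}{\sigma_i}\Bigr),
\end{equation}
the integrals being taken on $\Gamma$. The points move according to
\begin{equation}\label{Dub}
\sigma_i\,\varphi'(\sigma_i)\,\frac{d\sigma_i}{d\tau}=\sqrt\nu\,F_\zeta(P_i).
\end{equation}
For every polynomial $R(\chi,\zeta)$ of degree at most two, with quadratic part $R_2$, we have along the motion
\begin{equation}\label{Ab}
\Omega_R:=\sum_{i=1}^4\frac{R(\sigma_i^2,\zeta_i)\,d\sigma_i}{F_\zeta(P_i)}
=\sqrt\nu\,\Bigl(\frac{R_2(1,u)}{\sqrt A}+\frac{R(0,v)}{\sqrt B}\Bigr)d\tau .
\end{equation}
\end{theorem}

\begin{proof}
The last two formulas in (\ref{ph}) are Vi\`ete's formulas for $\varphi$. Since $\zeta_i/\sigma_i^2=u+v/\sigma_i^2$, the differential of the $i$-th term of (\ref{S}) is $-\sigma_i\,du+dv/\sigma_i$. Hence $dS=p_u\,du+p_v\,dv$.

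Write $\varphi(\sigma)=E(\sigma^2)+\sigma O(\sigma^2)$. At a root of $\varphi$,
$$\varphi(-\sigma_i)=2E(\sigma_i^2)=-2\sigma_iO(\sigma_i^2)\neq0 .$$
Differentiating $F(\sigma_i^2,u\sigma_i^2+v)=0$ on the level surface and using (\ref{fac}), we get
\begin{equation}\label{ds}
\frac{d\sigma_i}{F_\zeta(P_i)}=-\frac{\sigma_i^2\,du+dv}{\varphi'(\sigma_i)\,\varphi(-\sigma_i)} .
\end{equation}
Along the motion $du=2\sqrt A\,p_u\,d\tau$ and $dv=2\sqrt B\,p_v\,d\tau$. The numerator in (\ref{ds}) is then $2\sqrt\nu\,O(\sigma_i^2)\,d\tau$, which proves (\ref{Dub}). Formula (\ref{Ab}) follows from (\ref{Dub}) and the residue theorem for $R(\sigma^2,u\sigma^2+v)\,d\sigma/(\sigma\varphi(\sigma))$.
\end{proof}

In particular, the trajectories satisfy the Abel equation
$$\Omega_\chi=\sum_{i=1}^4\frac{\sigma_i^2\,d\sigma_i}{F_\zeta(P_i)}=0 .$$
By (\ref{S}), $\Omega_\chi=-4\nu^{3/2}\,d(\partial S/\partial k)$. The time is $t=\partial S/\partial h+\mathrm{const}$. When $\nu''=0$, this is the second Abel equation $\Omega_R=\sqrt\nu\,dt$, with
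$$R=\lambda_0''\chi^2+\lambda_1''\chi\zeta+\lambda_2''\zeta^2+\lambda_3''+\lambda_4''\zeta .$$
The two quadratures and the two conditions of collinearity determine the four points locally.

Actions written as sums over more than two points of a curve were obtained for other systems by Marikhin and Sokolov \cite{MS}. Surfaces formed by the lifts of the divisors of a linear system to a double cover are known in the theory of Prym varieties \cite{B}.

\section{The obstruction to separation in two variables}

Let $M$ be an irreducible component of the complex surface (\ref{lev}), with coordinates $u,v,\sqrt A,\sqrt B,p_u,p_v$ and $AB\ne0$. By (\ref{fac}) it is generically finite over the $(u,v)$-plane.

Suppose a canonical separation exists in which the variables and the separation relations are algebraic. Then, on a generic level,
\begin{equation}\label{two}
\Omega_\chi=g_1(x)\,dx+g_2(y)\,dy ,
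\end{equation}
where $x,y$ are independent algebraic functions on $M$ and $g_1,g_2$ are algebraic functions of one variable. Indeed, $d(\partial S/\partial k)$ is the unique form that vanishes on the flow of $H$ and equals one on the flow of $K$, so it does not depend on the canonical coordinates used. The solution in \cite{R} and the first equation in (\ref{AJ}) are of this type.

Below, \emph{very general} means outside a countable union of proper analytic subsets.

\begin{theorem}
Let each of $A$ and $B$ have four simple roots. For a very general polynomial $Q$ of degree at most two, no representation $(\ref{two})$ exists. Hence the master system with very general parameters admits no algebraic canonical separation of variables.
\end{theorem}

The proof shows that (\ref{two}) would make the image of $M$ in an Abelian variety a sum of two curves. Obstructions of this kind go back to Serre; see \cite{Sch}.

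\begin{proof}
\emph{1. The Prym variety.} The projective quartic $C:\ F=0$ meets the line $\chi=0$ and the line at infinity transversally at eight points, given by the roots of $B$ and $A$. Let $C$ be smooth. The smooth projective model of $\Gamma$ is a double cover of $C$ branched at these points, so it has genus nine. The Prym variety $\mathcal P$ of the involution $\iota:\sigma\mapsto-\sigma$ has dimension six.

The forms $R\,d\sigma/F_\zeta=R\,d\chi/(2\sigma F_\zeta)$ with $\deg R\le2$ are odd under $\iota$ and regular at finite points. At each point at infinity, $d\chi/F_\zeta$ has a zero of order $3$ on $\Gamma$, $1/\sigma$ has a simple zero, and $R$ has a pole of order at most $4$. So these forms are all the odd holomorphic differentials. The divisor $\sum(P_i-\iota P_i)$ defines a rational map $M\to\mathcal P$, and the $\Omega_R$ are the pullbacks of the holomorphic forms on $\mathcal P$.

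\emph{2. For very general $Q$ the variety $\mathcal P$ is simple.} The curve $C$ can be singular only at a finite point with $\chi\ne0$. A singularity at a given point fixes the 1-jet of $Q$ there and leaves the second derivatives free. So the singular curves form an irreducible hypersurface in the space $\mathbb C^6$ of polynomials $Q$, and its general member has only nodes. There is just one node, because the tangent hyperplane of the hypersurface consists of the polynomials vanishing at the node.

Over this node $\Gamma$ has two nodes, with vanishing cycles $e$ and $\iota e$. By the Picard--Lefschetz formula, the local monodromy acts on the odd part $L$ of $H_1(\Gamma,\mathbb Q)$ by
$$\alpha\mapsto\alpha\pm\tfrac12\langle\alpha,\varepsilon\rangle\,\varepsilon,\qquad \varepsilon=e-\iota e .$$
These maps generate the monodromy group on $L$, and the vectors $\varepsilon$ form one orbit up to sign.

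The total space of the family of curves $\Gamma$ is rational, since the equation can be solved for the constant term of $Q$. By the invariant cycle theorem \cite[4.1.1]{D1}, every invariant class in $H^1(\Gamma,\mathbb Q)$ comes from a smooth compactification of the total space. Hence $L$ has no nonzero invariant vector, and so no nonzero vector is orthogonal to all $\varepsilon$. Thus the $\varepsilon$ span $L$.

Let a subspace $W\ne0$ of $L$ be preserved by a subgroup of finite index. It is preserved by a power of each transvection, hence by the transvection itself, hence by the whole group. It contains some $\varepsilon$ not orthogonal to it, so $W=L$. For very general $Q$, every rational Hodge substructure of $L$ is preserved by a subgroup of finite index \cite[7.5]{D2}. Therefore $\mathcal P$ is simple.

\emph{3. All the forms $\Omega_R$ separate.} Assume (\ref{two}). Choose smooth projective curves $\Gamma_1,\Gamma_2$ on which $g_1dx$ and $g_2dy$ are defined. Choose a smooth projective surface $M'$, generically finite over $M$, with a surjective morphism to $\Gamma_1\times\Gamma_2$. Since $\Omega_\chi$ is holomorphic on $M'$, the forms $g_1dx$ and $g_2dy$ are holomorphic.

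Consider the classes in $H^1(\mathcal P,\mathbb Q)$ whose pullbacks to $M'$ come from $\Gamma_1\times\Gamma_2$. They form a Hodge substructure, which is nonzero by (\ref{two}). By Step~2 it is the whole space. So for every $R$,
$$\Omega_R=\alpha_R(x)\,dx+\beta_R(y)\,dy ,$$
with $\alpha_R,\beta_R$ algebraic and linear in $R$.

\emph{4. Two points that move on curves.} The functionals $R\mapsto\alpha_R(x)$ and $R\mapsto\beta_R(y)$ are linearly independent at a general point. Indeed, $\Omega_\chi$ is a nonzero multiple of $\partial_kp_u\,du+\partial_kp_v\,dv\neq0$ and vanishes on the flow, whereas $\Omega_1$ does not vanish on it, by (\ref{Ab}).

Consider the symmetric form $(l_1,l_2)\mapsto\alpha_{l_1l_2}(x)$ on the three-dimensional space of polynomials of degree at most one. Its kernel contains $\zeta-u\chi-v$, which vanishes at all four points $(\sigma_i^2,\zeta_i)$. If its rank were two, $(u,v)$ would be a function of $x$ alone, which is impossible. So its rank is one. This means that $\alpha_R(x)$ is proportional to the value of $R$ at a point $Z_1(x)$ of the projective line $\zeta=u\chi+v$. In the same way we obtain a point $Z_2(y)\ne Z_1(x)$ of this line. Each of the two points depends on one variable, so both remain on a fixed plane algebraic curve $C'$.

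At a given point of $M$ take
$$R=E(\chi)=\sqrt A\,\chi^2+\frac{X}{2\nu}\,\chi-\sqrt B .$$
By (\ref{ds}), at this point
$$\Omega_R=-\sum_{i=1}^4\frac{\sigma_i^2\,du+dv}{2\varphi'(\sigma_i)}=0 .$$
Thus $Z_1$ and $Z_2$ are the points of the line that lie over the two roots of $E$.

\emph{5. The contradiction.} Fix a generic $v$ and let $u$ tend to a root $u_0$ of $A$. The coefficients of $\varphi(\sigma)\varphi(-\sigma)$ stay bounded, hence so do those of $\varphi$. In particular, $X$ is bounded. The product of the roots of $E$ is $-\sqrt B/\sqrt A$, so one root $\chi$ tends to infinity. The equation $E(\chi)=0$ shows that $\sqrt A\,\chi$ is bounded. Since $u_0$ is a simple root, $(u-u_0)\chi\to0$, and therefore
$$\zeta-u_0\chi=(u-u_0)\chi+v\to v .$$
So $\zeta=u_0\chi+v$ is an asymptote of $C'$ for every generic $v$. An algebraic curve has only finitely many asymptotes, and (\ref{two}) is impossible.

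The last assertion of the theorem follows because the map $(\lambda',h,k)\mapsto Q$ is dominant.
\end{proof}

The Goryachev case is not covered by Theorem~4, because its polynomials $A$ and $B$ have multiple roots. Its separation in two variables extends to the rigid body (\ref{H}) by Theorems 1 and 2. It does not extend to the whole master system, where the four-point solution of Theorem~3 takes its place.

\end{document}
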